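\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.25cm]{geometry}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\E}{\mathbb{E}}

\title{The threshold for perfectly packing a brick by cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d\geq2$. We determine how quickly a regularly decreasing sequence $s_n$ may decay if the $d$-dimensional cubes of sidelength $s_n$ for $n\geq n_0$ are to pack bricks perfectly. The threshold is $s_n^{d-1}\asymp 1/(n\log n)$. At or above it, every brick of the right volume that is not too thin can be perfectly packed once $n_0$ is large. Below it, the sidelengths of the bricks that can be perfectly packed form a set of Hausdorff dimension zero, even if the cubes may be rotated. We also show that the squares of sidelength $1/p$, for primes $p\geq p_0$, perfectly pack a square, that no infinite set of primes of density zero has this property, and that for $d\geq3$ the cubes of sidelength $1/n$ never perfectly pack a brick.
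\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\geq2$. By a \emph{brick} we mean a product of $d$ compact intervals of positive length, and a \emph{cube} is a brick whose sides are all equal. A family of cubes \emph{packs} a brick $\Omega$ if translates of its members can be placed in $\Omega$ with disjoint interiors. The packing is \emph{perfect} if the uncovered part of $\Omega$ has measure zero. We will say so explicitly whenever the cubes may also be rotated.

The subject goes back to two questions of Meir and Moser \cite{MM}. Do the rectangles $\frac1n\times\frac1{n+1}$, $n\geq1$, fit into the unit square? Do the squares of sidelength $1/n$, $n\geq2$, fit into a rectangle of area $\pi^2/6-1$? Both are open, and we do not settle them here. Computer searches have packed very long initial segments \cite{Paulhus,GJ,ZJ}.

Theoretical progress has come from changing the sequence. Januszewski and Zielonka \cite{JZ} perfectly packed a rectangle by the squares of sidelength $n^{-t}$, $n\geq1$, for $1/2<t\leq2/3$. Tao \cite{Tao} reached every $t<1$ by discarding finitely many squares, and Sono \cite{Sono} did the same for the sidelengths $p^{-t}$ with $p$ prime and $t<1$. McClenagan \cite{Mc} extended Tao's theorem to $d$-dimensional cubes in the range $1/d<t<1/(d-1)$. At the harmonic rate, Kislovskiy, Lerner and Senkevich \cite{KLS} obtained conditional results, and Jiang \cite{Jiang} recently packed all sufficiently late tails of the Meir--Moser rectangles into squares of equal area.

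None of these results goes past the rate $s_n^{d-1}\asymp1/n$, and they leave open where perfect packing actually stops. A natural guess is that it stops when the total surface area of the cubes becomes finite. We show that the true threshold lies strictly between these two candidates.

\begin{theorem}\label{main}
Let $s_1>s_2>\dots$ be positive numbers with $\sum s_n^d<\infty$, and put $g_n=s_n^{d-1}\,n\log n$.
\begin{enumerate}[(a)]
\item Suppose that $s_n-s_{n+1}\asymp s_n/n$, and that $g_m\gg g_n$ whenever $m\geq n\geq2$. If $n_0$ is sufficiently large, then the cubes of sidelength $s_n$ for $n\geq n_0$ perfectly pack every brick of volume $\sum_{n\geq n_0}s_n^d$ whose shortest side is at least $s_{n_0}^{3/4}$. In particular, they perfectly pack a cube.
\item Suppose that $g_n\to0$, and let $n_0$ be arbitrary. The sidelengths of the bricks that can be perfectly packed by the cubes of sidelength $s_n$ for $n\geq n_0$ form a set of Hausdorff dimension zero, even if rotations are allowed.
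\end{enumerate}
\end{theorem}

If $s_n-s_{n+1}\asymp s_n/n$ and $g_n$ is eventually monotone, then exactly one of the two parts applies. For example, $s_n=n^{-t}$ falls under (a) for $1/d<t\leq1/(d-1)$ and under (b) for all larger $t$. The sequence
\[s_n=\big(n\log n\,(\log\log n)^b\big)^{-1/(d-1)}\]
falls under (a) for $b\leq0$ and under (b) for $b>0$, although its total surface area is infinite for all $b\leq1$. Exceptional bricks cannot be ruled out in (b): a golden rectangle is perfectly packed by a geometric progression of squares.

In the plane, the reciprocals of the primes lie exactly on the threshold. For them we can also remove the exceptional set.

\begin{theorem}\label{primes}
Let $P$ be an infinite set of primes.
\begin{enumerate}[(a)]
\item Suppose that, for some $0<\theta<1$ and all large $y$, the interval $[y,y+y^\theta]$ contains $\gg y^\theta/\log y$ members of $P$. If $p_0$ is sufficiently large, then the squares of sidelength $1/p$, for $p\in P$ and $p\geq p_0$, perfectly pack a square.
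\item Suppose that
\[\liminf_{X\to\infty}\frac1{\log X}\sum_{p\in P,\ p\leq X}\frac{\log p}{p}=0.\]
Then the squares of sidelength $1/p$ for $p\in P$ do not perfectly pack any rectangle, even if rotations are allowed.
\end{enumerate}
\end{theorem}

Ingham \cite{Ingham} proved that $[y,y+y^\theta]$ contains $(1+o(1))y^\theta/\log y$ primes when $5/8<\theta<1$. Thus (a) applies to the set of all primes, which takes Sono's result to $t=1$. Part (b) applies to every infinite set of relative density zero in the primes, whether or not $\sum_{p\in P}1/p$ diverges.

Our last result shows that the exponent $1/(d-1)$ in \cite{Mc} cannot be increased.

\begin{theorem}\label{powers}
Let $t>1/(d-1)$ and $n_0\geq1$, and allow rotations. Up to translation, the cubes of sidelength $n^{-t}$ for $n\geq n_0$ perfectly pack at most countably many bricks. They perfectly pack no brick at all if $t$ is rational, or if $t$ lies outside a certain countable set. In particular, for $d\geq3$, no tail of the cubes of sidelength $1/n$ perfectly packs a brick.
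\end{theorem}

The threshold can be seen on a line parallel to an axis. After $N$ cubes have been placed, a typical line is covered up to an error that is polynomially small in $N$. The cubes it meets therefore determine a side of the container to about $\log N$ binary digits. On average, it takes only $O(\sum_{n\leq N}s_n^{d-1}\log n)$ digits to name those cubes, and this is $o(\log N)$ when $g_n\to0$.

For the construction, the difficulty is that at the threshold the cubes of size about $2^{-j}$ have total surface area only about $1/j$. Bounding the total area of the gaps is therefore not enough. That area must stay bounded, and it must also be spread over $\gg j$ dyadic scales at once. We fill each gap so that it is replaced by much thinner gaps of essentially the same area, and we choose the logarithm of the new thickness at random from an interval of length $\asymp j$. No gap, however small, may be accidentally too thin, so we also need an arrangement of cubes in which every hole has a guaranteed width.

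Several ingredients have earlier sources. Arranging nearly equal cubes in a distorted lattice is due to Tao \cite{Tao} and, in higher dimensions, McClenagan \cite{Mc}. Deliberately leaving gaps of polynomially small size is the idea of the Slack-Pack algorithm \cite{KLS}. Jiang \cite{Jiang} allocates tiles to gaps at random, and also cuts leftover rectangles in a random ratio. Slicing an infinite packing by lines is classical; see Wesler \cite{Wesler}.

Section \ref{s-lemmas} collects notation and three short lemmas. Section \ref{s-reductions} reduces the positive results to Proposition \ref{ind}. That proposition is proved by induction in Section \ref{s-induction}, using a geometric result, Theorem \ref{frame}, which is proved in Section \ref{s-frame}. The negative results are proved in Section \ref{s-obstructions}.

\section{Preliminary Lemmas and Notation}\label{s-lemmas}

We write $X\ll Y$ or $X=O(Y)$ if $|X|\leq CY$, and $X\asymp Y$ if $X\ll Y\ll X$. Until Section \ref{s-obstructions}, the constant $C$ may depend on $d$ and on the sequence of sidelengths, but not on $n_0$ or the container. The members of a \emph{partition} into bricks may share boundary points.

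List the sides of a brick $B$ as $w_1(B)\leq\dots\leq w_d(B)$, and call $w(B)=w_1(B)$ its \emph{width}. The \emph{area} and \emph{side area} of $B$ are
\[a(B)=\frac{\vol(B)}{w_1(B)},\qquad f(B)=\frac{\vol(B)}{w_2(B)}.\]
Thus $f(B)\leq a(B)$. We extend $a$ and $f$ to finite families by summation. A positive number has \emph{level} $j$ if it lies in $I_j=(2^{-j-1},2^{-j}]$, and the level of a cube is the level of its sidelength.

\begin{lemma}\label{cells}
If $L\geq2w(B)$, then $B$ has a finite partition $\mathcal T$ into bricks of width $w(B)$, with all sides at most $L$, such that $a(\mathcal T)=a(B)$ and $f(\mathcal T)\leq f(B)+2\vol(B)/L$.
\end{lemma}

\begin{proof}
Divide each side longer than $L$ into equal parts of length in $(L/2,L]$. Each resulting brick has width $w(B)$, and its other sides are at least $\min(w_2(B),L/2)$.
\end{proof}

All of our random choices will be fixed by the following form of the Chernoff bound.

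\begin{lemma}\label{random}
Make finitely many independent random choices, and let $j\geq1$. Consider at most $2^j$ random variables $X$, each a sum of terms in $[0,b_X]$, with one term for each choice and each term depending only on that choice. Then there is an outcome in which every $X$ satisfies $X\leq2\E X+jb_X$.
\end{lemma}

\begin{proof}
Since $e^u\leq1+2u$ on $[0,1]$, we have $\E e^{X/b_X}\leq e^{2\E X/b_X}$. By Markov's inequality each bound fails with probability at most $e^{-j}$, and $2^je^{-j}<1$.
\end{proof}

The last lemma will count the ways in which a line can cross a packing.

\begin{lemma}\label{count}
Suppose that $\sum s_n^d<\infty$, and put $\ell_n=\log(2+1/s_n)$. There is a constant $C_0$ such that, for every $H\geq0$, at most $2e^{C_0H}$ finite lists $(n_1,\phi_1),\dots,(n_k,\phi_k)$ with $\phi_i\in\{1,\dots,4d^2\}$ satisfy $\ell_{n_1}+\dots+\ell_{n_k}\leq H$.
\end{lemma}

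\begin{proof}
For $C_0\geq d$ we have $e^{-C_0\ell_n}\leq2^{d-C_0}s_n^d$, so we can arrange that $4d^2\sum_ne^{-C_0\ell_n}\leq1/2$. The sum of $e^{-C_0(\ell_{n_1}+\dots+\ell_{n_k})}$ over all lists is then at most $2$.
\end{proof}

\section{Initial Reductions}\label{s-reductions}

Call a strictly decreasing positive sequence with $\sum s_n^d<\infty$ \emph{admissible} if there are constants $0<\kappa\leq1/2$ and $A\geq2$, and a nondecreasing sequence $G_j\geq1$, for which the following hold for all large $n$ and $j$. Here
\[N_j=\frac{G_j\,2^{(d-1)j}}{j},\]
and the \emph{atoms} of level $j$ are the $2^{\lceil\kappa j\rceil}$ half-open intervals of equal length into which $I_j$ divides.
\begin{enumerate}[({A}1)]
\item We have $s_n-s_{n+1}\geq s_n^A$.
\item The interval $I_j$ contains $O(N_j)$ terms of the sequence.
\item Every atom of level $j$ contains $\gg2^{-\kappa j}N_j$ terms of the sequence.
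\end{enumerate}

\begin{prop}\label{ind}
Let $(s_n)$ be admissible and let $n_0$ be sufficiently large. Then the cubes of sidelength $s_n$ for $n\geq n_0$ perfectly pack every brick $\Omega$ with $\vol(\Omega)=\sum_{n\geq n_0}s_n^d$ and $w(\Omega)\geq s_{n_0}^{3/4}$.
\end{prop}

The cube of this volume is one such $\Omega$. Indeed, if $s_{n_0}$ has level $j_0$, then (A3) at level $j_0+1$ shows that the volume is $\gg2^{-j_0}/j_0$. The side of the cube is therefore $\gg(2^{-j_0}/j_0)^{1/2}$. It remains to check admissibility in the two cases that interest us.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Since $ns_n^d\ll1$, we have $s_n-s_{n+1}\gg s_n^{d+1}$, so (A1) holds with $A=d+2$. Also $\log(s_n/s_{n+1})\asymp1/n$ for large $n$, and hence $\log(1/s_n)\asymp\log n$.

For large $j$, let $\nu_j$ be the first index whose term has level $j$. All such indices are $\asymp\nu_j$, so consecutive terms in and next to $I_j$ differ by $\asymp2^{-j}/\nu_j$. Put $G_j=\max(1,\max_{i\leq j}g_{\nu_i})$. By hypothesis,
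\[G_j\asymp g_{\nu_j}\asymp2^{-(d-1)j}j\nu_j.\]
Thus $\nu_j\asymp N_j\geq2^j/j$, and (A2) and (A3) follow with $\kappa=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{primes}(a)]
Take $d=2$, $A=3$, $G_j=1$ and $\kappa=(1-\theta)/2$. Condition (A1) is immediate, and (A2) is Chebyshev's bound. The reciprocals of the points of an atom of level $j$ form an interval of length $\asymp2^{(1-\kappa)j}$ in $[2^j,2^{j+1}]$. This contains $\gg2^{(1-\kappa-\theta)j}$ disjoint intervals of the form $[y,y+y^\theta]$, and (A3) follows.
\end{proof}

The geometry needed for Proposition \ref{ind} is isolated in the next theorem. Two of its features are essential. There is only one layer of gaps in the first direction, and every gap has width at least $\rho$.

\begin{theorem}\label{frame}
Let $M\geq2$ and $1\leq m_1,\dots,m_d\leq M$ be integers. Suppose that
\[0<\rho\leq\eta,\qquad \tau:=6M^{d+1}\eta\leq\sigma\leq s/10.\]
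Take $m_1\cdots m_d$ cubes whose sidelengths lie in $[s-\eta,s]$ and differ pairwise by at least $\rho$. Then a brick of dimensions
\[(m_1s+\sigma)\times(m_2s+2\sigma)\times\dots\times(m_ds+2\sigma),\]
called the \emph{frame}, can be partitioned into these cubes and the following bricks.
\begin{enumerate}[(i)]
\item \emph{Plates}, whose width is within $\tau/2$ of $\sigma$ and whose other sides equal $s-2\tau$. There are $m_2\cdots m_d$ \emph{main} plates, and $2\prod_{l\neq k}m_l$ \emph{lateral} plates for each $k\geq2$.
\item At most $(3M^d)^d$ \emph{rods}, each satisfying $\rho\leq w_1\leq w_2\leq2\sigma$ and $w_d\leq s$.
\end{enumerate}
\end{theorem}

\section{Inductive Packing Algorithm}\label{s-induction}

\begin{proof}[Proof of Proposition \ref{ind}]
Let $K=2^h$ be the least power of two with $K\geq(200d)^2$, and put
\[c=\frac{\kappa}{20A},\qquad\beta=\frac{c}{2d^2},\qquad\alpha=\frac{\beta}{2A+2}.\]
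Let $j_0$ be the level of $s_{n_0}$, which we may assume is as large as we wish, and put $\lambda=2^{-\alpha j_0/2}$.

The \emph{rank} of a brick $B$ is the level of $w(B)/K$. A brick of rank $r$ will be filled by $K$ layers of cubes of level $r$ or $r+1$. Divide the interval $KI_r$ of possible widths into $2^{\lceil3cr\rceil}$ equal half-open intervals, the \emph{bins} of rank $r$.

We work in stages $j=j_0,j_0+1,\dots$. At the end of stage $j$, the brick $\Omega$ will be partitioned into three finite families:
\begin{itemize}
\item the placed cubes, which include all those of level at most $j$ and none of level at least $j+2$;
\item the \emph{reservoir}, a family of congruent bricks;
\item the \emph{store}, a family of bricks of rank greater than $j$.
\end{itemize}
Initially the reservoir is $\{\Omega\}$ and the store is empty. Placed cubes are never moved. So if every stage can be completed, we obtain a packing of all the cubes, and it is perfect because the volumes agree.

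Let $\mathcal B_r$ denote the family of bricks of rank $r$ that have entered the store so far, including any that have since left it. Our inductive hypothesis is that, for every $r$ and every bin $U$ of rank $r$,
\begin{align}
f(\mathcal B_r)&\leq G_r2^{-\alpha r},\label{inv-f}\\
a\big(\{B\in\mathcal B_r:w(B)\in U\}\big)&\leq\lambda\,2^{-3cr}G_r/r.\label{inv-bin}
\end{align}
Summing over the bins gives
\begin{equation}\label{inv-a}
a(\mathcal B_r)\ll\lambda G_r/r.
\end{equation}
Every implied constant below is independent of the stage. We first describe stage $j$, and then verify that it can be carried out and preserves \eqref{inv-f} and \eqref{inv-bin}.

\subsection*{Description of a stage}
Put
\[x=2^{-j},\qquad M=2^{\lceil\beta j\rceil},\qquad\eta=x^{1+\kappa},\qquad\rho=(x/4)^A,\qquad\tau=6M^{d+1}\eta.\]
A \emph{margin} is a random number $\sigma$ obtained by choosing an integer $i$ uniformly from $((1+c)j,(1+2c)j]$, and then choosing $\sigma$ uniformly from $I_i$. Its density at $y$ is $O(1/(jy))$, and
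\begin{equation}\label{margin}
\tfrac12x^{1+2c}<\sigma\leq x^{1+c},\qquad\tau\ll x^{1+7c}.
\end{equation}
By (A1) and \eqref{margin}, Theorem \ref{frame} applies with these parameters whenever $x/3<s\leq x$ and the cubes are members of our sequence with sidelengths in $[s-\eta,s]$.

\emph{Step 1.} Remove the bricks of rank $j$ from the store. Their widths are at most $Kx\leq Mx/8$, so Lemma \ref{cells} with $L=Mx/4$ cuts them into a family $\mathcal T_j$ of \emph{thin cells} with
\begin{equation}\label{thin}
a(\mathcal T_j)\ll\lambda G_j/j,\qquad f(\mathcal T_j)\leq G_j2^{-\alpha j}+O(G_j2^{-\beta j}).
\end{equation}
Give each thin cell an independent margin $\sigma$. If its sides are $w_1\leq\dots\leq w_d$, set
\[s=\frac{w_1-\sigma}{K},\qquad m_1=K,\qquad m_l=\lfloor w_l/s\rfloor-1\quad(l\geq2).\]
Then $x/3<s\leq x$ and $K-1\leq m_l\leq M$. The cell \emph{requests} $m_1\cdots m_d$ unused cubes from the atom immediately below the one containing $s$. That atom has level $j$ or $j+1$ and lies in $[s-\eta,s]$.

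Pack these cubes by Theorem \ref{frame}, and put the frame in a corner of the cell. The first side of the frame equals $w_1$. Each of its other sides falls short of the cell by an amount in $[s/2,2s]$. The rest of the cell thus splits into $d-1$ bricks, which we call \emph{shells}. The shell in direction $l$ has the shortfall as its $l$th side, the sides of the frame in earlier directions, and the sides of the cell in later directions.

\emph{Step 2.} Subdivide the bricks of the reservoir by repeatedly halving their sides, until they have common dimensions $w_1,\dots,w_d\in(Mx/8,Mx/4]$. This is possible because $w(\Omega)\geq s_{n_0}^{3/4}$ and $Mx$ is nonincreasing in $j$.

For each atom of level $j$, let $s$ be its right endpoint and put $m_l=\lfloor w_l/s\rfloor-1\asymp M$ for all $l$. Divide the unused cubes from that atom into groups of $m_1\cdots m_d$. If the last group is incomplete, fill it with \emph{dummy} cubes whose sidelengths lie in the atom, keeping all sidelengths in the group at least $\rho$ apart. There is room to do so, since the atom is longer than $2\rho M^d$.

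Give each group an independent margin and a brick from the reservoir. We call these bricks \emph{fat cells} and denote their family by $\mathcal R_j$. Put the frame of each group in a corner of its cell. This leaves $d$ shells, again of width in $[s/2,2s]$.

\emph{Step 3.} Add all the plates to the store. Call the shells, rods and dummy cubes \emph{scraps}. Cut each scrap parallel to a largest facet into two \emph{pieces}, in the ratio $\xi:1-\xi$, where $\xi$ is uniform on $[1/3,2/3]$ and is chosen independently for each scrap. Add the pieces to the store.

The rank $r$ of each new brick satisfies $j<r\leq(A+1)j$. More precisely,
\begin{align}
(1+c)j\leq r&\leq(1+2c)j+h+1&&\text{for plates},\label{rank-plate}\\
j+h-1\leq r&\leq j+h+4&&\text{for pieces of shells}.\label{rank-shell}
\end{align}

We fix the random choices by applying Lemma \ref{random} once in each step, to the following variables. Here $U$ ranges over the bins whose rank lies in $(j,(A+1)j]$.
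\begin{itemize}
\item In Step 1, the number of cubes requested from each atom.
\item In Steps 1 and 2, the total area of the cells whose margin lies within $\tau$ of $U$.
\item In Step 3, the total area of the pieces whose width lies in $U$.
\end{itemize}
There are $O(2^{j/2})$ variables. The error $jb_X$ is at most $jM^d$ for those of the first kind. For the others it is $O(j(Mx)^{d-1})$, and hence at most $2^{-j/2}$.

\subsection*{There are enough cubes}
Fix an atom $\Lambda$, let $\Lambda'$ be the atom above it, and fix $y\in\Lambda'$. A thin cell of width $w$ requests from $\Lambda$ exactly when $\sigma\in w-K\Lambda'$, an interval of length $O(\eta)$. Conditionally on $\sigma$ having level $i$, this has probability $O(\eta2^i)$, and it is impossible unless $|w-Ky|\ll2^{-i}$.

The bins of rank $j$ are shorter than $2^{-i}$. So, by \eqref{inv-bin}, the cells satisfying this last condition have total area $O(\lambda2^{j-i}G_j/j)$. A cell $T$ requests $O(x^{1-d}a(T))$ cubes. Averaging over $i$, we find that the expected number of cubes requested from $\Lambda$ is
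\[\ll x^{1-d}\,\eta\,2^j\,\lambda G_j/j=\lambda2^{-\kappa j}N_j.\]
The actual number is therefore $O(\lambda2^{-\kappa j}N_j+jM^d)$. For large $j_0$ this is an arbitrarily small fraction of the supply guaranteed by (A3).

An atom of level $l$ receives requests only at stages $l-1$ and $l$, before Step 2 removes its remaining cubes. There are no requests at stage $j_0$, so the possibly incomplete level $j_0$ causes no difficulty. Hence all requests can be met.

\subsection*{The new bricks are small}
Until the end of the proof, we regard the fat cells as abstract copies of a reservoir brick. By (A2) there are $O(N_jM^{-d}+2^{\kappa j})$ of them, so
\begin{equation}\label{fat}
a(\mathcal R_j)\ll G_j/M+2^{\kappa j}(Mx)^{d-1}\ll G_j2^{-\beta j}.
\end{equation}
The shells of fat cells have total area $O(a(\mathcal R_j))$. The dummy cubes have total area $O(2^{\kappa j}M^dx^{d-1})$. The rods in a cell $T$ of either kind have total area
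\[\ll M^{d^2}\sigma x^{d-2}\ll2^{-cj/2}x^{d-1}\ll2^{-\beta j}a(T).\]
Together with \eqref{thin} and \eqref{fat}, these bounds give
\begin{equation}\label{minor}
a(\text{scraps other than shells of thin cells})\ll G_j2^{-\beta j}.
\end{equation}

Each shell of a thin cell $T$ has area at most $f(T)$. Its two pieces have width at most $4s/3$ and other sides at least $(K-1)s$, so each piece satisfies $f\leq2a/K$. Thus the pieces of shells of thin cells satisfy
\begin{equation}\label{shell}
a\leq2d\,f(\mathcal T_j),\qquad f\leq\frac{4d}{K}f(\mathcal T_j)
\end{equation}
in total.

The plates of any cell $T$ have total area $\asymp a(T)$, and each has $f\ll2^{-cj}a$. Therefore
\begin{equation}\label{platef}
f(\text{plates})\ll G_j2^{-\beta j}.
\end{equation}
In a thin cell $T$, the main plates have total area at most $a(T)$, and the lateral plates have total area $O(f(T))$.

It follows that the main plates of thin cells add no more area to the store than Step 1 removed, while all other new bricks add $O(G_j2^{-\alpha j})$. Summing over the stages so far, we obtain
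\begin{equation}\label{total}
a(\text{store at the end of stage }j)\ll\lambda^2G_j.
\end{equation}
The estimates \eqref{thin}--\eqref{total} also hold at all earlier stages, by the inductive hypothesis.

\subsection*{The inductive hypothesis is preserved}
Fix $r>j_0$. Bricks of rank $r$ arise only at stages $i$ with $r/(A+1)\leq i<r$, and
\begin{equation}\label{geom}
\sum_{r/(A+1)\leq i<r}G_i2^{-\beta i}\ll G_r2^{-2\alpha r}.
\end{equation}
By \eqref{rank-shell}, pieces of shells contribute to $\mathcal B_r$ at no more than six stages, each satisfying $i\geq r-h-4$. Combining \eqref{thin} with \eqref{minor}, \eqref{shell}, \eqref{platef} and \eqref{geom} gives
\[f(\mathcal B_r)\leq\frac{24d}{K}\,2^{\alpha(h+4)}G_r2^{-\alpha r}+O(G_r2^{-2\alpha r}).\]
Since $\alpha\leq1/2$, the first coefficient is at most $96d/\sqrt K<1/2$. This proves \eqref{inv-f}.

Now fix a bin $U$ of rank $r$; its length is $\asymp2^{-(1+3c)r}$. We count pieces first. By \eqref{minor}, \eqref{shell} and \eqref{geom}, the scraps that could produce a piece of rank $r$ have total area $O(G_r2^{-\alpha r})$ over all stages so far. Each has width $\gg2^{-r}$, so it produces a piece with width in $U$ with probability $O(2^{-3cr})$. The errors from Lemma \ref{random} add up to
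\begin{equation}\label{errors}
\sum_{i\geq r/(A+1)}2^{-i/2}\ll2^{-r/(2A+2)}\leq2^{-(3c+\alpha)r}.
\end{equation}
Hence the pieces with width in $U$ have total area $O(2^{-3cr}G_r2^{-\alpha r})$.

Next we count plates. Let $J$ be the set of stages $i\leq j$ with
\[\frac{r-h-1}{1+2c}\leq i\leq\frac r{1+c}.\]
By \eqref{rank-plate}, only these stages can produce plates of rank $r$. At such a stage, \eqref{margin} and the inequality $(1+2c)(1+3c)\leq1+7c$ show that $\tau$ is at most a constant times the length of $U$. A margin therefore lies within $\tau$ of $U$ with probability $O(2^{-3cr}/r)$. So, apart from the error \eqref{errors}, the plates with width in $U$ have total area
\begin{equation}\label{platebin}
\ll\frac{2^{-3cr}}{r}\sum_{i\in J}\big(a(\mathcal T_i)+a(\mathcal R_i)\big).
\end{equation}

The sum in \eqref{platebin} is comparable to the total area of all plates made at stages in $J$. The key point is that none of these plates is filled during those stages. Indeed, since $(1+c)^2>1+2c$, each has rank at least
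\[(1+c)\,\frac{r-h-1}{1+2c}>\frac r{1+c}.\]
They are thus all in the store together at the end of the last stage in $J$, and \eqref{total} bounds the sum by $O(\lambda^2G_r)$.

Altogether, the bricks of $\mathcal B_r$ with width in $U$ have area
\[\ll\big(\lambda^2+r2^{-\alpha r}\big)2^{-3cr}G_r/r\ll j_0\lambda^2\,2^{-3cr}G_r/r.\]
Since $j_0\lambda\to0$ as $j_0\to\infty$, this proves \eqref{inv-bin}.

\subsection*{There is enough room}
It remains to check that the reservoir contains as many bricks as Step 2 requires. By \eqref{inv-a}, which we have now re-established, the store at the end of stage $j$ has volume
\[\ll\lambda\sum_{r>j}\frac{2^{-r}G_r}{r}\ll\lambda\sum_{r\geq j+2}\frac{2^{-r}G_r}{r}.\]
By (A3), the cubes of level at least $j+2$ have volume $\gg\sum_{r\geq j+2}2^{-r}G_r/r$, and none of them has been used. As $\lambda$ is small, the placed cubes and the store together have volume less than $\vol(\Omega)$.

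Their combined volume equals that of the fat cells plus that of the part of $\Omega$ outside the reservoir before Step 2. So the fat cells have smaller total volume than the reservoir. Since they are congruent to its bricks, they can be taken from it. This completes the induction.
\end{proof}

\section{Efficient Frame-Packing Algorithm}\label{s-frame}

\begin{proof}[Proof of Theorem \ref{frame}]
Position the frame as
\[F=[0,m_1s+\sigma]\times\prod_{k=2}^d[-\sigma,m_ks+\sigma].\]
Order the vectors $\mathbf i=(i_1,\dots,i_d)$ with $0\leq i_k<m_k$ lexicographically, with the last coordinate most significant. Assign the cubes to them from largest to smallest, and write $s(\mathbf i)$ for the sidelength assigned to $\mathbf i$. Define shears by $\theta_1=0$ and
\[\theta_k(\mathbf i)=2M\eta\Big(\sum_{l<k}M^{l-1}i_l-\sum_{l>k}M^{l-1}i_l\Big)\qquad(k\geq2).\]
For $0\leq r\leq m_k$, put
\[X_k(\mathbf i,r)=\theta_k(\mathbf i)+\sum_{u<r}s(i_1,\dots,i_{k-1},u,i_{k+1},\dots,i_d).\]
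This does not depend on $i_k$. We place the cube with index $\mathbf i$ at
\[Q_{\mathbf i}=\prod_{k=1}^d\big[X_k(\mathbf i,i_k),\,X_k(\mathbf i,i_k+1)\big].\]

Two properties of these coordinates are needed. The first is
\begin{equation}\label{near}
|X_k(\mathbf i,r)-rs|\leq M\eta+2M^{d+1}\eta\leq\tau/2,
\end{equation}
which shows in particular that every cube lies in $F$. For the second, suppose that $\mathbf i$ and $\mathbf i'$ differ in some coordinate other than $k$. Let $l$ be the largest such coordinate, and suppose that $i'_l>i_l$. Then, provided that $(k,r)\neq(1,0)$,
\begin{equation}\label{order}
X_k(\mathbf i',r)-X_k(\mathbf i,r)\ \begin{cases}\geq\rho&\text{if }l<k,\\ \leq-\rho&\text{if }l>k.\end{cases}
\end{equation}
For $k=1$, this holds because each term in the sum for $\mathbf i'$ is smaller by at least $\rho$ than the corresponding term for $\mathbf i$. For $k\geq2$, the shears differ in the stated direction by at least
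\[2M\eta\Big(M^{l-1}-(M-1)\sum_{l'<l}M^{l'-1}\Big)=2M\eta,\]
whereas the sums differ by at most $M\eta$.

We now check that distinct cubes $Q_{\mathbf i}$ and $Q_{\mathbf i'}$ have disjoint interiors. This follows from \eqref{near} if some coordinate of the indices differs by at least $2$, and from the definition if only one coordinate differs. Otherwise, let $k<l$ be the two largest coordinates in which they differ, and assume that $i'_l=i_l+1$.
\begin{itemize}
\item If $i'_k=i_k+1$, then \eqref{order} in direction $l$ gives $X_l(\mathbf i',i'_l)>X_l(\mathbf i,i_l+1)$.
\item If $i'_k=i_k-1$, then \eqref{order} in direction $k$ gives $X_k(\mathbf i',i'_k+1)<X_k(\mathbf i,i_k)$.
\end{itemize}
In either case a coordinate hyperplane separates the two cubes.

To describe the complement, call the intervals $[rs+\tau,(r+1)s-\tau]$ with $0\leq r<m_k$ the \emph{cores} on the $k$th axis. By \eqref{near}, the projection of $Q_{\mathbf i}$ to this axis contains core number $i_k$ and meets no other core. A \emph{tube} in direction $k$ is the subset of $F$ obtained by confining every coordinate except the $k$th to a specified core.

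A tube meets exactly $m_k$ cubes. They cover its full cross-section and follow one another without gaps. For $k=1$ the first of them touches the boundary of $F$, so the rest of the tube is a single plate, which we call main. For $k\geq2$ the rest consists of two lateral plates. By \eqref{near}, all these plates have the dimensions stated in (i). Distinct tubes in the same direction are disjoint. A plate in direction $k$ avoids the cores on the $k$th axis, so it avoids all tubes in other directions. Hence the plates are disjoint.

Finally, cut $F$ perpendicularly to each axis at the numbers $X_k(\mathbf i,r)$, the endpoints of the cores and the ends of $F$. On each axis there are at most $(M+1)M^{d-1}+2M+2\leq3M^d$ such positions. By \eqref{near} and \eqref{order}, any two distinct positions are at least $\rho$ apart. Every edge of a resulting brick either is a core or lies in a gap next to the cores, and in the latter case it has length at most $\sigma+\tau\leq2\sigma$.

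The rods are those resulting bricks that do not lie in a cube or a plate. A rod does not lie in a tube, so at least two of its edges are not cores. This proves (ii).
\end{proof}

\section{Obstructions to Perfect Packing}\label{s-obstructions}

Throughout this section the cubes may be rotated, and implied constants may depend on the packing unless we say otherwise. We reindex the cubes as $Q_1,Q_2,\dots$, with sidelengths $s_1,s_2,\dots$, and set
\[\ell_n=\log(2+1/s_n),\qquad T_N=\sum_{n\leq N}s_n^{d-1}\ell_n,\qquad V_N=\sum_{n>N}s_n^d.\]
Call the sequence \emph{sparse} if $T_N=o(\log(1/V_N))$ along some sequence of $N\to\infty$. We always take $N$ from that sequence and write $V=V_N$. Thus $e^{O(T_N)}=V^{o(1)}$.

Suppose that the cubes perfectly pack $\Omega=[0,W]\times D$. For $y\in D$, let $S_N(y)$ be the set of $n\leq N$ for which the segment $[0,W]\times\{y\}$ meets the interior of $Q_n$. Let $u(y)$ be the length of the part of this segment not covered by $Q_1,\dots,Q_N$. The projection of $Q_n$ to $D$ has measure at most $ds_n^{d-1}$, so
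\[\int_D\sum_{n\in S_N(y)}\ell_n\,dy\leq dT_N,\qquad\int_Du(y)\,dy=V.\]
Hence, in any set $E\subset D$ of measure $\mu>0$, a subset of measure at least $\mu/2$ satisfies
\begin{equation}\label{good}
\sum_{n\in S_N(y)}\ell_n\leq4dT_N/\mu,\qquad u(y)\leq4V/\mu.
\end{equation}
We first dispose of rotations.

\begin{lemma}\label{parallel}
In a perfect packing of a brick by a sparse sequence of cubes, every cube is parallel to the axes.
\end{lemma}

\begin{proof}
Fix a cube $Q_m$, let $E$ be its projection to $D$, and take $N\geq m$. Outside a null set of $y$, the segment enters and leaves each cube it meets through the relative interiors of two facets. Record in order the cubes among $Q_1,\dots,Q_N$ that it meets, together with these facets.

By Lemma \ref{count}, the points satisfying \eqref{good} have at most $V^{-o(1)}$ different records. So one record is shared by a set $E'\subset E$ of measure at least $V^{o(1)}$. This record includes $Q_m$, and it lists $O(T_N)\leq V^{-o(1)}$ cubes.

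Each facet in the record lies in the graph of an affine function of $y$. We call the norm of its gradient the \emph{slope} of the facet. The distance along the segment from the wall $x_1=0$ to the first entry, or from one exit to the next entry, is an affine function of $y$ that is $O(V)$ on $E'$. If its gradient has norm $\gamma>0$, then $E'$ lies in a slab of thickness $O(V/\gamma)$. Since $D$ is bounded, this forces $\gamma\leq V^{1-o(1)}$.

Suppose that an entry facet has slope at most $V^{1/2}$. The facets adjacent to it then have projections of measure $O(V^{1/2})$, which is too small to contain $E'$. So the exit is through the opposite facet, which has the same slope. By induction along the record, the $k$th entry facet has slope at most $kV^{1-o(1)}\leq V^{1/2}$.

Letting $N\to\infty$, we see that $Q_m$ has a facet perpendicular to the first axis. The same argument applies to every other axis.
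\end{proof}

For a sparse sequence, it follows that for almost every $y$,
\begin{equation}\label{sum}
u(y)=W-\sum_{n\in S_N(y)}s_n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Since $g_n\to0$ and $s^{d-1}\log(2+1/s)$ is increasing for small $s$, we have $s_n^{d-1}\ell_n=o(1/n)$. Thus $T_N=o(\log N)$ and $V_N\ll N^{-1/(d-1)}$, so every tail of the sequence is sparse.

Fix $R>1$, and suppose that $W\leq R$ is a side of a perfectly packed brick. Its base $D$ has measure at least $R^{-1}\sum s_n^d$. By \eqref{good} with $E=D$, and by \eqref{sum}, the number $W$ is within $O(V)$ of a sum $\sum_{n\in S}s_n$ with $\sum_{n\in S}\ell_n\ll T_N$. The constants here depend only on $R$, $d$ and the sequence.

By Lemma \ref{count}, there are at most $V^{-o(1)}$ such sums. So, for arbitrarily small $V$, the set of all such $W$ is covered by $V^{-o(1)}$ intervals of length $O(V)$. It therefore has Hausdorff dimension zero. Taking the union over integers $R$ completes the proof.
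\end{proof}

\begin{proof}[Proof of Theorem \ref{primes}(b)]
List $P$ in increasing order, and let $N$ be the number of its members up to $X$. Then $V_N\ll1/X$ and $T_N\ll\sum_{p\in P,\,p\leq X}(\log p)/p$, so the sequence is sparse.

Suppose that there is a perfect packing, and fix a square whose side is shorter than $D$. Apply \eqref{good} to its projection and to the complement of that projection in $D$. By \eqref{sum}, for large $N$ we obtain distinct finite sets $S,S'\subset P$ such that
\[\Big|\sum_{p\in S}\frac1p-\sum_{p\in S'}\frac1p\Big|\ll V,\qquad\sum_{p\in S\cup S'}\log p\ll T_N.\]
Distinct sets of primes have distinct reciprocal sums. The difference on the left is therefore at least $\prod_{p\in S\cup S'}p^{-1}\geq V^{o(1)}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{powers}]
Here $T_N$ is bounded, so the sequence is sparse and Lemma \ref{parallel} applies. We return to indexing the cube of sidelength $n^{-t}$ by $n$. Since $\sum n^{-(d-1)t}<\infty$, the Borel--Cantelli lemma shows that almost every segment meets only a finite set $S(y)$ of cubes. By Fubini's theorem, almost every segment is covered up to measure zero. Hence
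\begin{equation}\label{exact}
W=\sum_{n\in S(y)}n^{-t}\qquad\text{for almost every }y\in D.
\end{equation}
This leaves only countably many possibilities for each side of $\Omega$.

Fix $y_0$ satisfying \eqref{exact}, and choose a prime $p\geq n_0$ larger than every member of $S(y_0)$. For almost every $y$ in the projection of $Q_p$, we have
\begin{equation}\label{relation}
\sum_{n\in S(y)}n^{-t}=\sum_{n\in S(y_0)}n^{-t},\qquad p\in S(y)\setminus S(y_0).
\end{equation}
For any two distinct finite sets of positive integers, the difference of the corresponding sums is a nonzero exponential polynomial in $t$, and so has finitely many real zeros. Thus \eqref{relation} is impossible outside a countable set of $t$.

Next suppose that $t$ is rational with denominator $v\geq2$ in lowest terms. Besicovitch \cite{Bes} proved that, for distinct primes $p_1,\dots,p_k$, the numbers $\prod_ip_i^{e_i/v}$ with $0\leq e_i<v$ are linearly independent over $\mathbb Q$. Each $n^{-t}$ is a positive rational multiple of such a number. The one corresponding to $p^{-t}$ has a positive coefficient on the left of \eqref{relation} and does not occur on the right. This is a contradiction.

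Finally, suppose that $t$ is an integer, so that $(d-1)t\geq2$. The right side of \eqref{relation} has denominator coprime to $p$, so $S(y)$ must contain a second multiple of $p$. The projection of $Q_p$ is therefore covered, up to a null set, by the projections of $Q_{2p},Q_{3p},\dots$. Comparing measures gives
\[1\leq\sum_{k\geq2}k^{-(d-1)t}\leq\frac{\pi^2}{6}-1,\]
which is false.
\end{proof}

\end{document}
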